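\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\pp}{\top}
\newcommand{\oo}{\bot}
\newcommand{\xx}{\wp}
\newcommand{\sqc}{\bigtriangleup}
\newcommand{\sqd}{\bigtriangledown}
\newcommand{\pst}{\mbox{\raisebox{-0.01cm}{\scriptsize $\wedge$}\hspace{-4pt}\raisebox{0.16cm}{\tiny $\mid$}\hspace{2pt}}}
\newcommand{\pcost}{\mbox{\raisebox{0.12cm}{\scriptsize $\vee$}\hspace{-4pt}\raisebox{0.02cm}{\tiny $\mid$}\hspace{2pt}}}
\newcommand{\sst}{\mbox{\raisebox{-0.07cm}{\scriptsize $-$}\hspace{-0.2cm}$\pst$}}
\newcommand{\scost}{\mbox{\raisebox{0.20cm}{\scriptsize $-$}\hspace{-0.2cm}$\pcost$}}
\newcommand{\st}{\mbox{\raisebox{-0.05cm}{$\circ$}\hspace{-0.13cm}\raisebox{0.16cm}{\tiny $\mid$}\hspace{2pt}}}
\newcommand{\old}{\mathbf{CL9}}
\newcommand{\sys}{\mathbf{CL9}^{2}}
\newcommand{\ctl}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
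\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\title{Finite-state operations and second-order quantifiers\\ in computability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Computability logic} (CL) reads formulas as interactive computational problems, that is, as games that a machine plays against its environment, and asks which formulas can always be won by an algorithm. Its vocabulary has grown one group of operators at a time, each group calling for its own completeness theorem, with no criterion for when a vocabulary is sufficient.

This paper supplies such a criterion. We extend the propositional language of parallel, choice and sequential operators, sequential recurrences included, by quantifiers ranging over games. For this language we prove an analogue of B\"uchi's theorem: an operation on games is definable if and only if it can be run by a finite automaton. We also characterize these operations by two semantic conditions. Quantifiers over games can be eliminated, so the operators of Japaridze's paper on sequential operators already define every finite-state operation.

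The resulting second-order logic is decidable, and in fact EXPTIME-complete, whereas second-order affine logic is undecidable. We give it a sound and complete deductive system that extends Japaridze's $\old$ and whose proofs encode winning strategies.
\end{abstract}

\noindent {\em MSC}: primary: 03B47; secondary: 03B25; 03B70; 03D05; 68Q10; 91A05

\medskip

\noindent {\em Keywords}: Computability logic; Game semantics; Functional completeness; Second-order logic; Automata on infinite words

\section{Introduction}\label{sintro}

Computability logic (CL), founded by Japaridze in \cite{Jap03}, treats a computational problem as a game between a machine $\pp$ and its environment $\oo$, and a logical operator as an operation on such games. A formula is valid when the problem it expresses has an algorithmic solution whatever problems its atoms stand for. The program has two aims: a language in which interactive problems can be specified, and a method of telling which specifications can be met, and how.

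Both aims have been pursued by increments. The parallel and choice connectives, whose precursors are due to Blass \cite{Bla92}, were axiomatized in \cite{Japtocl}. The paper \cite{Japseq}, our starting point, added the sequential operators and axiomatized the sequential connectives by the system $\old$. Sequential recurrence was defined there but left outside the system. Later came the toggling operators \cite{Japtog}, cirquents in which several parts of a problem share a subproblem \cite{Japcirq}, and an axiomatization of branching recurrence with the parallel connectives \cite{Japtam}. By 2024 more than three dozen operations had been defined, and more were expected \cite{Japsub}.

Classical propositional logic is spared such a process by functional completeness. Every possible connective is definable in it, so one completeness theorem serves for all. We prove a theorem of this kind for CL. It covers every operation whose rules can be administered with finite memory, although plays may be infinite and the arguments may be arbitrary games. Our language consists of:
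\begin{itemize}
\item the constants $\pp,\oo$ and negation $\neg$;
\item the parallel connectives $\wedge,\vee$ and the choice connectives $\sqcap,\sqcup$;
\item the sequential connectives $\sqc,\sqd$ and the sequential recurrences $\sst,\scost$;
\item blind quantifiers $\forall p,\exists p$ over truth values and $\forall P,\exists P$ over games.
\end{itemize}
Only the quantifiers over games are new to CL, since $\exists p\,G(p)$ is just the familiar blind quantification $\exists x\,G(x=1)$.

The main results are Theorems \ref{texp} and \ref{tded}. They say the following.
\begin{enumerate}
\item \emph{Expressive completeness.} The operations definable in this language are exactly the finite-state ones. These are also exactly the operations satisfying two semantic conditions, called boundedness and regularity.
\item \emph{Elimination of quantifiers over games.} Every formula is equivalent to a formula $\exists p_1\ldots\exists p_n\,G$ in which $G$ has no quantifiers and no nested recurrences. In particular, uniform interpolation holds.
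\item \emph{Decidability and axiomatization.} Validity for the whole second-order language is EXPTIME-complete. It is captured by a system $\sys$ extending $\old$, from whose proofs solutions can be extracted.
\end{enumerate}
Thus a finite-state operator introduced in the future will need no new decision procedure or completeness proof. It will be an abbreviation.

The games over which we quantify may have non-Borel winning conditions and need not be determined. Nevertheless, every closed formula is won by one of the players with an algorithm, and one can compute which player it is. This contrasts with the nearest syntactic relatives of CL. Second-order intuitionistic linear logic \cite{LSS} and second-order affine logic \cite{Kop} are undecidable already in their multiplicative fragments.

Several ideas below come from earlier work. The overall pattern is B\"uchi's \cite{Buc}, and we use the classical theory of games on finite graphs \cite{BL,McN,Tho}. Treating the pairing of two atoms as a move of the machine is the idea of abstract resource semantics \cite{Cirq,Japseq,Japcirq,MV}; here the environment gets such moves too. Our states adapt the hyperformulas of \cite{Japseq}. The detection of copying by fresh moves, and the finite test games of Section \ref{sbounded}, adapt the completeness proofs of \cite{Japtocl,Japseq,Japtam}. That polymorphic strategies copy moves between occurrences of a variable is a central theme of the game semantics of type systems \cite{Abr,Hug,MO,AJ}. The protocol of Section \ref{sback} is reminiscent of bounded time-stamps \cite{IL} and of the countersigned states of payment channels \cite{PD}. A finite-memory version of CL is proposed in outline in \cite{Japsub}; there it is the strategies that are finite-state, and here the operations. We know of no earlier functional completeness theorem for CL, and of no treatment of quantification over games in it.

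Our results do not cover quantifiers over numbers, or the parallel and branching recurrences $\pst$ and $\st$. The latter two are not finite-state (Fact \ref{fnot}).

\section{An informal tour}\label{stour}

Recall that $\neg A$ is $A$ with the roles exchanged. In $A\wedge B$ both games are played at once and $\pp$ has to win both. In $A\sqcap B$ the environment picks the game to be played, and loses if it picks none. The game $A\sqc B$ begins as $A$, and the environment may at any time abandon $A$ for $B$. In $\sst A$ the environment may abandon $A$ for a fresh copy again and again, but loses if it does so infinitely often. The operations $\vee,\sqcup,\sqd,\scost$ are dual to these, and $A\to B$ means $\neg A\vee B$.

\subsection{Quantifiers over games}

Playing $\forall P\,F(P)$ means playing $F(P)$ without ever learning what the game $P$ is. The machine wins if the resulting run is won for every $P$. For $\exists P\,F(P)$, it is enough that the run be won for some $P$.

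The machine wins $\forall P(\neg P\vee P)$ by copying moves between the two disjuncts. It also wins
\[\exists P\bigl(P\wedge(\neg P\vee\neg P)\bigr),\]
the negation of contraction. It makes different moves in the two copies of $\neg P$. The environment can then make the run of $P$ agree with at most one of them, and some game $P$ declares the machine the winner both in $P$ and in the other copy.

These examples are typical. The player who has to succeed for all $P$ can do nothing better than to copy. The other player can find out, in finite time, between which occurrences the copying takes place. So a quantifier over games behaves like a finite collection of visible moves. For instance,
\[\forall X\bigl(\neg X\vee(X\wedge P)\vee(X\wedge Q)\bigr)\]
is equivalent to $P\sqcup Q$: by deciding where to copy $\neg X$, the machine chooses a disjunct.

\subsection{Finite-state operations}

Imagine a referee with finite memory and finitely many boards, called ports. On each port a session of one of the argument games is played. The players also talk to the referee, who from time to time clears a port and starts a new session on it. The winner is determined by the long-run behavior of the conversation together with the outcomes of the last sessions. Winning a session is never held against a player.

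Each connective listed above works in this way, and so does $\sst$. So does the toggling disjunction of \cite{Japtog}, where the machine may go back and forth between two sessions finitely many times. Another example is ``win two out of three'' with a single session of each game. This involves the sort of sharing for which cirquents were introduced \cite{Japcirq}. One can also invent operations at will, such as: the environment may restart $P$ only after the machine has restarted $Q$, and if this goes on forever then $R$ decides the outcome.

\subsection{Bounded and regular operations}

An arbitrary mapping from games to games need not come with ports or sessions. Still, one can ask how many copies of its argument it uses at a time. We ask how many sequentially reusable converters between $P$ and $Q$ are needed to turn its value at $P$ into its value at $Q$. If finitely many suffice, the operation is bounded. It is regular if, on finite games, its values are equivalent to games whose rules are recognized by finite automata. These two properties will turn out to force an operation to be finite-state.

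\section{Formal definitions}\label{sdef}

We use the standard notions of run, legal run, game and machine, and the standard definitions of the parallel and choice operations, all as in \cite{Japfin}. The letter $\xx$ ranges over the players, and $\neg\xx$ is the opponent of $\xx$. A run is {\bf $\xx$-illegal} if its first illegal move is made by $\xx$; such a run is lost by $\xx$.

A run $\Delta$ is a {\bf $\xx$-delay} of $\Gamma$ if each player makes the same sequence of moves in both, and every move of $\xx$ that follows a given move of $\neg\xx$ in $\Gamma$ also follows it in $\Delta$. A game is {\bf static} if, for both players $\xx$, the $\xx$-delays of $\xx$-won runs are $\xx$-won.

We recall the sequential operations of \cite{Japseq}. In a finite or infinite combination $A_0\sqc A_1\sqc\ldots$, a move is either a switch or a move in a component. A player who has made $i$ switches moves in $A_i$, and $\Gamma^{\#i}$ is the run of $A_i$ formed in this way. The switches of $\oo$ are {\bf leading}, and $\pp$ may make a {\bf catch-up} switch whenever it has made fewer switches than $\oo$. If there are exactly $i$ leading switches, then $\Gamma^{\#i}$ decides the winner. If there are infinitely many, their author loses. The operation $\sqd$ is dual, $\sst A=A\sqc A\sqc\ldots$, and $\scost A=A\sqd A\sqd\ldots$.

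We rely on the following published facts about CL.
\begin{description}
\item[(B1)] Static games are closed under $\neg,\wedge,\vee,\sqcap,\sqcup,\pst$ and the sequential operations. A game in which, in every position, at most one player has legal moves is static \cite{Jap03,Japfin,Japseq}.
\item[(B2)] If $\Delta$ is a $\xx$-delay of $\Gamma$, then $\Gamma$ is a $\neg\xx$-delay of $\Delta$. In a static game, if such a $\Delta$ is $\xx$-illegal then so is $\Gamma$, and if $\Gamma$ is $\neg\xx$-illegal then so is $\Delta$ \cite[Lemmas 4.6, 4.7]{Jap03}.
\item[(B3)] For static games, the two machine models HPM and EPM are effectively interchangeable \cite{Japfin}. We use EPMs. Thus the environment moves only when granted permission, and the machine grants permission infinitely often.
\item[(B4)] From machines $\mathcal M$ and $\mathcal N$ one can effectively construct a machine that wins $B$ whenever $A,B$ are static, $\mathcal M$ wins $A$ and $\mathcal N$ wins $A\to B$ \cite{Jap03,Japfin}. The theorems of $\old$ are uniformly valid \cite{Japseq}.
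\end{description}

\subsection{Formulas and operations}

There are {\bf elementary} atoms $p,q,\ldots$ and {\bf general} atoms $P,Q,\ldots$. {\bf Formulas} are built from $\pp$, $\oo$, atoms and negated atoms by $\wedge,\vee,\sqcap,\sqcup,\sqc,\sqd$ (of any arity $\geq2$), by $\sst,\scost$, and by $\forall X,\exists X$, where $X$ is an atom of either sort. Negations of compound formulas are abbreviations given by the De Morgan laws. We assume that different quantifier occurrences bind different atoms, and that no bound atom also occurs free.

An {\bf interpretation} $^*$ sends elementary atoms to elementary games and general atoms to static games. It is {\bf constant} if these games do not depend on the valuation of variables; then each $p^*$ is $\pp$ or $\oo$. Following \cite{Japtam}, an {\bf enumeration game} is a constant game in which the legal moves, for both players and at all times, are exactly the natural numbers. Nothing is assumed about its winning condition.

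\begin{definition}\label{dquant}
A constant interpretation $^*$ extends to formulas by commuting with the connectives and recurrences, and by the following clause. An {\bf $X$-variant} of $^*$ agrees with $^*$ except at $X$. It sends $X$ to $\pp$ or $\oo$ if $X$ is elementary, and to a static enumeration game if $X$ is general. The games $F^\dagger$, for the $X$-variants $^\dagger$ of $^*$, all have the same legal runs, and these are the legal runs of $(\forall X F)^*$ and $(\exists X F)^*$. Such a run is $\pp$-won in $(\forall XF)^*$ iff it is $\pp$-won in every $F^\dagger$, and in $(\exists XF)^*$ iff it is $\pp$-won in some $F^\dagger$.
\end{definition}

The assertion about legal runs holds because, for every operator, the legal runs of the result depend only on those of the arguments. This is the reason for using enumeration games. Fact \ref{fglb} will show that nothing is lost by it.

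Nonconstant interpretations are extended valuation by valuation. As in \cite{Japseq}, $F$ is {\bf valid} if $F^*$ is computable for every interpretation $^*$, and {\bf uniformly valid} if one machine wins all the games $F^*$.

An {\bf operation} is any mapping $K$ from constant interpretations $^*$ to constant static games $K^*$ that depends on only finitely many atoms. We write $K\preceq L$ if one machine wins $K^*\to L^*$ for all constant $^*$. We call $K$ and $L$ {\bf equivalent}, and write $K\equiv L$, if $K\preceq L$ and $L\preceq K$. By (B4), $\preceq$ is a preorder, $\wedge$ is monotone with respect to it, and $\neg$ reverses it. The machines that we construct ignore the valuation. So when one of them wins a formula under all constant interpretations, it wins it under all interpretations.

\subsection{Controllers}

\begin{definition}\label{dctl}
A {\bf controller} $\ctl$ consists of:
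\begin{itemize}
\item a finite directed graph with an initial vertex, each vertex being owned by one of the players;
\item finitely many {\bf ports} $j$, each labeled by a general literal $L_j$;
\item for each vertex, a set of ports that the vertex {\bf restarts};
\item for each nonempty set $U$ of vertices, a {\bf payoff} $\pi_U$. This is a Boolean function of finitely many elementary atoms and of variables $c_j$, one for each port $j$ restarted by no vertex of $U$. It is required to be monotone in the $c_j$.
\end{itemize}
In the game $\ctl^*$, a token starts at the initial vertex and is moved along the edges, always by the owner of its current vertex. In parallel, sessions $1,2,3,\ldots$ of $L_j^*$ are played for each port $j$. Formally, the legal runs are those of the $\wedge$-conjunction of the token game and the games $\pst L_j^*$. The {\bf current} session of $j$ is session $n+1$, where $n$ is the number of token moves made so far into vertices that restart $j$.

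If the token stops, the owner of its last vertex loses. Otherwise, let $U$ be the set of vertices visited infinitely often. Each port $j$ not restarted in $U$ has a last current session, and the {\bf value} of $j$ is true iff that session is $\pp$-won. The run is $\pp$-won iff $\pi_U$ is true when the elementary atoms are evaluated by $^*$ and each $c_j$ is the value of $j$.
\end{definition}

The {\bf dual} of $\ctl$ is obtained by exchanging the owners, negating the labels, and replacing each $\pi_U(\vec p,\vec c\,)$ by $\neg\pi_U(\vec p,\neg\vec c\,)$. Its game is $\neg\ctl^*$.

\begin{theorem}\label{tstatic}
The games $F^*$ and $\ctl^*$ are static. Hence formulas and controllers are operations.
\end{theorem}
\begin{proof} See the Appendix. \end{proof}

An operation is {\bf finite-state} if it is equivalent to a controller.

\subsection{Boundedness and regularity}

Let $\vec P=P_1,\ldots,P_n$ be the general atoms on which an operation $K$ depends. For formulas $\vec E=E_1,\ldots,E_n$, the operation $K(\vec E)$ is obtained by interpreting each $P_i$ as $E_i^*$. Let $D_k(\vec P,\vec E)$ be the $\wedge$-conjunction that has, for each $i$, $k$ copies of $\sst(P_i\to E_i)$ and $k$ copies of $\sst(E_i\to P_i)$.

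A {\bf table} is an operation that depends on elementary atoms only and all of whose values have the same legal runs. It is {\bf rational} if these runs use only finitely many different moves, the legal positions form a regular language, and in each of its values the finite and the infinite $\pp$-won legal runs form a regular and an $\omega$-regular language, respectively.

\begin{definition}\label{dbounded}
An operation $K$ is {\bf bounded} if, for some $k$ and new general atoms $\vec Q$,
\[D_k(\vec P,\vec Q)\wedge K(\vec P)\ \preceq\ K(\vec Q).\]
It is {\bf regular} if $K(\vec E)$ is equivalent to a rational table whenever the formulas $\vec E$ are built from elementary atoms by $\sqcap$ and $\sqcup$.
\end{definition}

\section{Logic $\sys$}\label{slogic}

Fix a formula $F$. Its {\bf nodes} are the occurrences of its subformulas, with constants and literals as {\bf leaves}. The root is on top, and ``above'' and ``below'' are meant strictly. Player $\pp$ {\bf owns} the $\sqcup$-, $\sqd$- and $\scost$-nodes, and the general leaves whose atom is bound by $\forall$. Player $\oo$ owns the $\sqcap$-, $\sqc$- and $\sst$-nodes, and the general leaves whose atom is bound by $\exists$.

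A {\bf state} of $F$ consists of the following {\bf marks}. Each choice node has at most one {\bf selected} child. Each $\sqc$- or $\sqd$-node has exactly one selected child. Each bound general leaf is {\bf unused}, or {\bf paired} with another leaf, or {\bf widowed}. In the {\bf initial} state, choice nodes have no selection, $\sqc$- and $\sqd$-nodes select their first child, and all bound general leaves are unused. A node is {\bf active} if every choice, $\sqc$- or $\sqd$-node above it selects the child leading to it.

A player can change a state by four kinds of {\bf actions}. Each applies only to active nodes owned by that player.
\begin{description}
\item[Choose:] At a choice node without a selection, select a child.
\item[Switch:] At a $\sqc$- or $\sqd$-node whose selected child is not the last one, select the next child.
\item[Restart:] At a recurrence node $\nu$, return all marks below $\nu$ to their initial values. A leaf not below $\nu$ that was paired with a leaf below $\nu$ becomes widowed.
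\item[Match:] Pair with each other two unused leaves $P$ and $\neg P$.
\end{description}

The {\bf elementarization} $\|S\|$ of a state $S$ is the quantified Boolean formula obtained from $F$ as follows.
\begin{itemize}
\item A node with a selected child is replaced by that child. A $\sqcap$-node without a selection is replaced by $\pp$, and such a $\sqcup$-node by $\oo$. Recurrence operators are erased.
\item In each remaining bound general leaf, the atom is replaced by a new elementary atom. Two leaves get the same new atom iff they are paired with each other.
\item A quantifier on a general atom $P$ is replaced by quantifiers of the same kind on all the atoms that replace $P$.
\item Each remaining free general leaf $\ell$ is replaced, as a whole, by a variable $c_\ell$.
\end{itemize}

Consider a finite or infinite sequence of actions starting from the initial state. A recurrence node is {\bf divergent} if Restart is applied to it infinitely often. A mark changes only finitely often between two restarts above its node. So, at the nodes that are not below a divergent node, marks and activity are eventually constant. Those among them that are eventually active are called {\bf final}. Take any state $S$ reached after all this has stabilized. In $\|S\|$, replace the part coming from each final divergent node by $\pp$ if the node is an $\sst$-node, and by $\oo$ if it is an $\scost$-node. The result is the {\bf limit formula} of the sequence. Up to vacuous quantifiers and names of bound atoms, it does not depend on $S$.

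Write $\overline F$ for the universal closure of $F$, taken over the free atoms of both sorts. A state of $\overline F$ is {\bf stable} if its elementarization, which is a sentence, is true.

\begin{definition}\label{dsys}
The rules of $\sys$ operate on states of $\overline F$.
\begin{description}
\item[Wait:] Conclude a stable state $S$ from the results of all actions available to $\oo$ in $S$, with one premise for each action.
\item[Choose, Switch, Restart, Match:] Conclude $S$ from the result of one action of $\pp$, of the named kind, in $S$.
\end{description}
A {\bf proof} of $F$ is a finite rooted directed graph whose points are labeled by states, the root by the initial state. Each point follows from its successors by a specified rule, and each edge is labeled by the corresponding action. In addition, every infinite path from the root must contain infinitely many applications of Wait and have a true limit formula.
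\end{definition}

The last condition is decidable, since it depends only on the set of edges that a path uses infinitely often. Without recurrences there are no infinite paths, and proofs are of the ordinary kind. For $\old$-formulas, the rules are essentially those of $\old$. All that the quantifiers over games add is that Wait must also answer the environment's applications of Match.

\begin{example}
Consider $\forall X\bigl(\neg X\vee(X\wedge P)\vee(X\wedge Q)\bigr)\to P\sqcup Q$, that is,
\[\exists X\bigl(X\wedge(\neg X\vee\neg P)\wedge(\neg X\vee\neg Q)\bigr)\vee(P\sqcup Q).\]
The initial state is stable, because the three $X$-leaves become three independent existential atoms. Wait has two premises, one for each way of pairing $X$ with a leaf $\neg X$. In the first, Choose $P$ and Match it with $\neg P$. The elementarization becomes
\[\forall p\,\forall q\,\Bigl(\exists x\,\exists y\,\bigl(x\wedge(\neg x\vee\neg p)\wedge(\neg y\vee\neg q)\bigr)\vee p\Bigr),\]
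which is true, and Wait applies with no premises. The second premise is symmetric.
\end{example}

\begin{example}
The formula $\sst(P\sqcap Q)\to\sst P$, that is, $\scost(\neg P\sqcup\neg Q)\vee\sst P$, has a proof consisting of one cycle. Choose $\neg P$, Match it with $P$, and Wait. In the only premise, $\oo$ has restarted $\sst P$ and the leaf $\neg P$ is widowed. Restarting the left disjunct leads back to the root. The infinite path has the limit formula $\oo\vee\pp$.
\end{example}

We can now state our two main theorems. The first combines Lemmas \ref{lequiv}, \ref{lback}, \ref{lnec} and \ref{lsuf}. The second combines Lemmas \ref{lsound}, \ref{lcompl} and \ref{lcomplex}.

\begin{theorem}\label{texp}
For any operation $K$, the following are equivalent:
\begin{enumerate}
\item[(i)] $K$ is equivalent to a formula;
\item[(ii)] $K$ is finite-state;
\item[(iii)] $K$ is equivalent to a formula $\exists p_1\ldots\exists p_n\,G$, where the $p_i$ are elementary and $G$ has no quantifiers and no nested recurrences;
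\item[(iv)] $K$ is bounded and regular.
\end{enumerate}
The translations among (i), (ii) and (iii) are effective and introduce no new free atoms.
\end{theorem}

\begin{theorem}\label{tded}
A formula is provable in $\sys$ iff it is valid iff it is uniformly valid. Moreover:

a) A machine that wins $F^*$ for all interpretations $^*$ can be constructed effectively from a proof of $F$.

b) The set of valid formulas is EXPTIME-complete. Its recurrence-free part is PSPACE-complete.
\end{theorem}

We record some consequences and one limitation. The first two facts use Lemmas \ref{lmain} and \ref{lequiv} below.

\begin{fact}\label{fglb}
If an operation $K$ does not depend on $X$, then $K\preceq\forall XF$ iff $K\preceq F$. So $\forall PF$ is the uniform greatest lower bound of the instances of $F$ over \emph{all} static games $P$.
\end{fact}
\begin{proof}
A machine witnessing $K\preceq F$ also witnesses $K\preceq\forall XF$. Conversely, the two lemmas give $\forall XF\preceq\ctl^\pp_{\forall XF}\preceq F$.
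\end{proof}

\begin{fact}\label{fdet}
For a closed formula $F$, exactly one of $F$ and $\neg F$ is computable.
\end{fact}
\begin{proof}
$F$ is equivalent to a controller without ports or atoms. This is a Muller game on a finite graph, so exactly one player has a winning strategy, and that player has one with finite memory \cite{BL}.
\end{proof}

\begin{fact}[Uniform interpolation]
Given $F$ and an atom $X$, one can compute a formula $I$ of the form (iii), whose free atoms are free atoms of $F$ other than $X$, with the following property. For every $H$ in which $X$ is not free, $F\to H$ is valid iff $I\to H$ is valid.
\end{fact}
\begin{proof}
Take $I\equiv\exists XF$, and use the dual of Fact \ref{fglb}.
\end{proof}

\begin{fact}\label{fnot}
Neither $\pst P$ nor $\st P$ is finite-state.
\end{fact}
\begin{proof}
Suppose one of them is equivalent to a controller $\ctl$ with $k$ ports. Then some machine wins $\ctl\to P\wedge\ldots\wedge P$, with $k+1$ conjuncts, under all constant interpretations. Interpret $P$ as the enumeration game in which $\pp$ wins every legal run. Then $\ctl^*$ is computable. Let the environment play the antecedent by a winning strategy, and make the move $i$ in the $i$th conjunct.

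The outcome of the antecedent depends on at most $k$ sessions. So some $i\leq k+1$ is not the first $\oo$-move of any run of $P$ played in those sessions. Now change $P$ so that $\pp$ loses exactly the legal runs whose first $\oo$-move is $i$. The machine loses the same play under this interpretation, a contradiction.
\end{proof}

\section{Preliminaries for the proofs}\label{sprel}

When describing a machine, we assume that the environment makes only legal moves, since otherwise it loses. A machine with several ongoing tasks interleaves them fairly.

\subsection{Links}

Suppose that, as parts of a larger play, two runs of a constant static game $A$ are being built. In one, $\Sigma$, the machine moves as $\pp$. In the other, $\Pi$, it moves as $\oo$. (We read a run of $\neg A$ as a run of $A$ by exchanging the labels.) Suppose also that the machine has not yet moved in either. To {\bf link} the two runs is to start repeating in each of them the environment's moves in the other. The moves are repeated in order, beginning with the very first, and with arbitrary finite delays. The machine makes no other moves in the two runs.

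\begin{lemma}\label{llink}
A link never makes the machine the first to move illegally, even if the link is later dropped. If the link is kept forever and $\Pi$ is $\pp$-won, then $\Sigma$ is $\pp$-won.
\end{lemma}
\begin{proof}
Suppose that all moves get copied. Then $\Sigma$ is a $\pp$-delay of $\Pi$. Indeed, let a $\pp$-move follow a $\oo$-move in $\Pi$. The original of that $\oo$-move was made in $\Sigma$ earlier still, and the copy of that $\pp$-move is made in $\Sigma$ later still. As $A$ is static, this proves the second statement.

For the first, suppose that both positions are legal and that the next copied move makes $\Sigma$ illegal. Append all outstanding copies to both positions. The extended $\Sigma$ is $\pp$-illegal and is a $\pp$-delay of the extended $\Pi$. By (B2), the latter is $\pp$-illegal. But it is a legal position followed by $\oo$-moves only, a contradiction. The case of a move in $\Pi$ is symmetric.
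\end{proof}

\subsection{The two controllers of a formula}

For a formula $F$ and a player $\xx$, called the {\bf chair}, we define a controller $\ctl_F^\xx$. A {\bf step} by a player is either one of its actions or a {\bf pass}, which leaves the state unchanged. The play begins in the initial state of $F$. The chair performs actions until it passes. Its opponent then makes exactly one step, and the turn returns to the chair.

A vertex records the current state, the last step with its author, and the player to move, who owns the vertex. The ports are the free general leaves of $F$, each labeled by its own literal. A vertex whose last step is a Restart at $\nu$ restarts the ports below $\nu$; other vertices restart none.

If the chair passes only finitely often in an infinite play, it loses. Otherwise the payoff is the limit formula of the sequence of actions. This is a legitimate payoff: it is determined by the set $U$ of vertices visited infinitely often, it is monotone in the variables $c_\ell$, and it contains $c_\ell$ only for ports not restarted in $U$. For sets $U$ that arise from no play, the payoff is immaterial.

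Negating a formula exchanges the owners of its nodes and dualizes its elementarizations. Hence
\begin{equation}\label{edual}
\mbox{$\ctl_{\neg F}^{\neg\xx}$ is the dual of $\ctl_F^{\xx}$,}
\end{equation}
up to names of vertices and immaterial payoffs.

\section{From formulas to controllers}\label{sforth}

\begin{lemma}\label{lmain}
Let $G$ result from $F$ by deleting an initial block, possibly empty, of universal quantifiers. Then $\ctl_F^\xx\preceq G$ for either $\xx$, by a machine constructed effectively from $F$.
\end{lemma}

Note that the general atoms freed by the deletion range over all static games.

\medskip
\noindent{\bf Proof idea.} In the antecedent, the environment plays the part of $\pp$, and the machine carries out its actions in $G$. In return, the machine reports to the controller what the environment does in $G$. The difficulty lies with the atoms bound by $\exists$, for which suitable games have to be found. The machine makes a fresh move in each of their occurrences, and reports a Match when it sees two such moves copied crosswise. In the end, occurrences that it has not paired have visibly different runs, so their outcomes can be prescribed independently.

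\begin{proof}
Write $\ctl$ for $\ctl_F^\xx$. Fix a constant interpretation $^*$; the machine will not depend on it. Nodes and their owners are those of $F$.

\smallskip
\emph{Instances.} An {\bf instance} of a node $\nu$ is $\nu$ together with a number $\geq0$ for each recurrence node above $\nu$, indicating a component of that recurrence. A legal run of $G^*$ induces a run in each instance. A quantifier passes its run down unchanged, and a parallel connective passes down the usual projections. A choice node passes whatever follows the choice to the chosen child, and the empty run to the other children. A $\sqc$-, $\sqd$- or recurrence node with run $\Gamma$ passes $\Gamma^{\#i}$ to its component $i$.

The machine processes the steps made in $\ctl$ in order. It keeps the current state and, for each recurrence node, the number of its restarts since the last restart above it. These numbers determine the {\bf current} instance of each node. Call an instance {\bf live} while it is current and its node is active.

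A selection is undone only by a Restart above it, and a Restart gives the nodes below it instances that were never current before. So each instance is live during at most one interval of time. When this interval begins, the marks at and below its node are initial.

\smallskip
\emph{The strategy.} In $G$, the machine moves only in live instances, as follows.
\begin{enumerate}
\item When the environment performs Choose, Switch or Restart in $\ctl$, the machine makes the corresponding choice or leading switch in the current instance of that node. When the environment performs Match, the machine links the current instances of the two leaves, for as long as both are live.

\item While an instance of a free general leaf of $F$ is live, the machine links it with the current session of the corresponding port. The instance and the session change at the same restarts, so neither is linked twice.

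\item In each live instance of a leaf owned by $\oo$, the machine at once makes a single move, a number it has not used for this purpose before. This is the {\bf tag} of the instance. An instance of a leaf $P$ and an instance of a leaf $\neg P$ are {\bf twins} if the environment's first move in each is the tag of the other. An instance has at most one twin.

\item An action available to $\oo$ in the current state is {\bf pending} in the following cases:
\begin{itemize}
\item it is a Choose, and the environment has made that choice in the current instance;
\item it is a Switch or Restart, and the environment has made more switches than the machine in the current instance;
\item it is a Match, and the current instances of the two leaves are twins.
\end{itemize}
The machine goes cyclically through the finite list of all possible actions of $\oo$, examining one each time its turn comes in $\ctl$. If that action is pending, the machine performs it; for a Switch or Restart it also makes one catch-up switch in $G$. If the action is not pending, the machine passes. As the chair, it also passes after each action.
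\end{enumerate}

By 1 and 4, whenever an active choice node has a selection, that choice has been made in its current instance. Also, in a live instance of a $\sqc$-, $\sqd$- or recurrence node, the number of the machine's switches is the index of the selected or current component. So the moves that the machine addresses to a live instance do arrive there. Its choices, switches and tags are legal, and so are its copied moves by Lemma \ref{llink}.

\smallskip
\emph{The outcome.} The machine never stops the token. Assume that the environment wins $\ctl^*$ in the role of $\pp$, for otherwise we are done. Then the machine has infinitely many turns, and no action stays pending forever. The limit formula is true when its free elementary atoms are evaluated by $^*$ and the $c_\ell$ are the values of the ports.

Let $\nu$ be a final node. Its current instance is eventually constant; call this the final instance, and let $\Gamma_\nu$ be its run. Let $F_\nu$ be the subformula at $\nu$, and $E_\nu$ the corresponding part of the limit formula. By 1 and 4, the final marks describe the runs correctly:
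\begin{itemize}
\item a final choice node selects the child chosen in $\Gamma_\nu$, and has no selection if none is chosen;
\item at a final $\sqc$-, $\sqd$- or nondivergent recurrence node, the component that decides the winner of $\Gamma_\nu$ is the final instance of its final child;
\item at a final divergent node, $\Gamma_\nu$ has infinitely many leading switches.
\end{itemize}

Below, $^\dagger$ ranges over constant interpretations that agree with $^*$ on the free atoms of $G$ and send the general atoms bound in $G$ to static enumeration games. The letter $z$ ranges over truth assignments that agree with $^\dagger$ on the elementary atoms of $F$. We say that $(\dagger,z)$ {\bf respects} a final general leaf $\ell$ if
\[\mbox{$E_\ell$ is true under $z$}\quad\Longrightarrow\quad\mbox{$\Gamma_\ell$ is a $\pp$-won run of $F_\ell^\dagger$.}\]
This depends only on the game assigned to the atom of $\ell$ and on the value of the atom or variable in $E_\ell$.

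\medskip
\noindent{\bf Claim 1.} \emph{Let $P$ be bound by $\forall$ in $F$. For any value of $P^\dagger$, the atoms replacing $P$ can be evaluated so that all final leaves $P$ and $\neg P$ are respected.}
\medskip

Make the atom of a final leaf $P$ true iff the machine wins its run. For a final leaf $\neg P$ that is not paired with a final leaf, make the atom false iff the machine wins its run. These leaves are respected. Now let a final leaf $\neg P$ be paired with a final leaf $P$. Their final instances are linked forever, so by Lemma \ref{llink} the machine wins at least one of them. If their common atom is false, the machine loses $P$ and hence wins $\neg P$. So this leaf is respected too.

\medskip
\noindent{\bf Claim 2.} \emph{Let $P$ be bound by $\exists$. For any values of the atoms replacing $P$, there is a static enumeration game $P^\dagger$ such that all final leaves $P$ and $\neg P$ are respected.}
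\medskip

The {\bf signature} of a run is the pair formed by its first $\pp$-move and its first $\oo$-move, either of which may be absent. The signature of a final leaf is that of its run, read as a run of $P$. The tag is the first entry of the signature for a leaf $P$, and the second entry for a leaf $\neg P$. Tags are distinct. So two different final leaves have the same signature only if their final instances are twins.

Such leaves are eventually paired with each other. Indeed, the machine pairs only twins, so while their final instances are current they cannot be paired with anything else. If they stayed unused, their Match would be pending forever. Once paired, they are never reset.

Thus final leaves with the same signature have the same atom in the limit formula. Let $\pp$ win a legal run of $P^\dagger$ iff its signature is that of a final leaf $P$ or $\neg P$ whose atom is true. Delays preserve signatures, so $P^\dagger$ is static. The machine wins the run of such a leaf $\ell$ exactly when $E_\ell$ is true. This proves Claim 2.

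\medskip
\noindent{\bf Claim 3.} \emph{Let $\nu$ be a final node of $G$. Suppose that $E_\nu$ is true under $z$, and that $(\dagger,z)$ respects all final general leaves of $F_\nu$ whose atoms are free in $F_\nu$. Then $\Gamma_\nu$ is a $\pp$-won run of $F_\nu^\dagger$.}
\medskip

We use induction on $F_\nu$. Leaves, parallel connectives and quantifiers on elementary atoms are immediate. Choice, sequential and recurrence nodes follow from the description of the final marks given above.

Let $F_\nu=\forall PH$. Give $P$ an arbitrary static enumeration game, and evaluate the atoms replacing $P$ by Claim 1. As $E_\nu$ quantifies these atoms universally, the induction hypothesis applies to $H$. So the run is won for every such game.

Let $F_\nu=\exists PH$. Take values of the atoms replacing $P$ that witness the truth of $E_\nu$, and give $P$ the game of Claim 2. The induction hypothesis shows that the run is won for this game. This proves Claim 3.

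\medskip
Finally, apply Claim 3 at the root of $G$. Let $z$ give each $c_\ell$ the value of its port. By item 2 of the strategy and Lemma \ref{llink}, the final free general leaves of $F$ are respected. For the general atoms of the deleted block, use Claim 1 with the games assigned by $^*$. The limit formula is true and begins with the universal quantifiers coming from that block, so its part corresponding to $G$ is true under $z$. Hence the machine wins $G^*$.
\end{proof}

\begin{lemma}\label{lequiv}
For every formula $F$ and either $\xx$, we have $F\equiv\ctl_F^\xx$.
\end{lemma}
\begin{proof}
Lemma \ref{lmain} gives $\ctl_F^\xx\preceq F$ and $\ctl_{\neg F}^{\neg\xx}\preceq\neg F$. By (\ref{edual}), the latter yields $F\preceq\ctl_F^\xx$.
\end{proof}

\section{The soundness and completeness of $\sys$}\label{ssound}

In this section, $\ctl$ is the controller $\ctl^\pp_{\overline F}$. It has no ports and mentions no atoms, so it is a Muller game on a finite graph.

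\begin{lemma}\label{lsound}
From a proof of $F$ one can effectively construct a machine that wins $F^*$ for all interpretations $^*$.
\end{lemma}
\begin{proof}
The proof is a strategy for $\pp$ in $\ctl$. At a conclusion of Choose, Switch, Restart or Match, perform the action and go to the premise. At a conclusion of Wait, keep passing until $\oo$ performs an action, and go to the corresponding premise.

Consider an infinite play. If it has finitely many actions, it ends up at a conclusion of Wait, and its limit formula is the elementarization of a stable state. Otherwise it follows an infinite path of the proof. In both cases $\pp$ passes infinitely often and the limit formula is true. So $\ctl$ is computable. By Lemma \ref{lmain} we have $\ctl\preceq F$, and (B4) gives the desired machine.
\end{proof}

\begin{lemma}\label{lcompl}
Every valid formula is provable in $\sys$.
\end{lemma}
\begin{proof}
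Let $F$ be valid. We first show that one machine wins $F$ under all constant interpretations. As in \cite{Japseq}, we let the valuation name the machine to be defeated. Let $\mathcal M_1,\mathcal M_2,\ldots$ be all machines. Fix a variable $x$, and let $e_n$ be the valuation that sends $x$ to $n$ and all other variables to $1$.

Suppose that no machine wins $F$ under all constant interpretations. This applies in particular to the machine that ignores its own valuation and simulates $\mathcal M_n$ on $e_n$. So there is a constant interpretation $*_n$ such that $\mathcal M_n$ does not win $F^{*_n}$ on $e_n$. Let $^*$ be the interpretation that coincides with $*_{e(x)}$ at each valuation $e$. Then no machine wins $F^*$, contrary to validity.

A machine that wins $F$ under all constant interpretations wins $\overline F$. By Lemma \ref{lequiv}, $\ctl$ is computable, so $\oo$ has no winning strategy in it. By the B\"uchi--Landweber theorem \cite{BL}, $\pp$ has a winning strategy $\sigma$ with finite memory. A {\bf configuration} is a pair of a vertex and a memory content that is reachable under $\sigma$. Call it {\bf quiet} if the last step was a pass by $\pp$ and the state is stable.

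If $\oo$ only passes from some configuration on, a quiet configuration is reached. Indeed, the resulting play is won, so $\pp$ passes infinitely often and the limit formula is true. All divergent nodes are $\scost$-nodes. So the elementarization of any sufficiently late state results from the limit formula by replacing some occurrences of $\oo$ with other formulas. By monotonicity it is true.

Now build a proof with one application of Wait for each quiet configuration. Consider the initial configuration, and each configuration that results from a quiet one by an action of $\oo$. From each of these, follow $\sigma$, with $\oo$ passing, up to the first quiet configuration. The actions of $\pp$ on the way form a finite, possibly empty, chain of inferences leading to that application of Wait.

The resulting graph is finite. Every infinite path from its root meets Wait infinitely often, and has the same sequence of actions as some play that follows $\sigma$. Hence its limit formula is true.
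\end{proof}

\section{From controllers to formulas}\label{sback}

\begin{lemma}\label{lback}
From a controller $\ctl$ one can effectively construct an equivalent formula of the form (iii) of Theorem \ref{texp}, whose free atoms are among those of $\ctl$.
\end{lemma}

\noindent{\bf Proof idea.} A formula judges a play only by its last sessions, and a player can erase a session at will. We must nevertheless make the players follow a path in a graph without ever taking a move back. We give each player registers. The owner of a register writes a question in it, and only the opponent can sign it and write an answer. A signed register is a receipt that its owner can destroy but cannot forge. An honest player always holds a recent receipt, and goes on only after the opponent has overwritten its old ones. All existing receipts then concern the last four moves. So a clock modulo $8$ identifies the latest receipt, and with it the player who is holding things up.

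\medskip
The rest of this section is the proof.

\subsection{Phases and records}

We may assume that $\ctl$ has the following form. Each vertex has a {\bf phase} in $\mathbb Z/8$, and each edge increases the phase by one. Player $\pp$ owns the vertices of even phase and $\oo$ those of odd phase. Only vertices of phase $0$ restart ports. The initial vertex has phase $0$, has no incoming edges, and restarts nothing.

To achieve this, replace each vertex $v$ by a chain $v^0\to\ldots\to v^6$, where $v^0$ restarts what $v$ did. Replace an edge $v\to w$ by $v^6\to(v,w)\to w^0$ if $\pp$ owns $v$, and by $v^6\to v^7\to w^0$ if $\oo$ does. Add a separate copy, restarting nothing, of the first vertex of the initial chain. Give a set $U$ the old payoff of $\{v:v^0\in U\}$. The new controller is equivalent to the old one: a machine relays the real token moves, makes the forced ones, and links equally numbered sessions.

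Call the owner of a vertex its {\bf mover}, and the other player its {\bf asker}. A port is {\bf new} at $v$ if $v$ is initial or restarts that port.

The {\bf record} of a path $v_0,\ldots,v_n$ from the initial vertex is the triple $(v_{n-1},v_n,\beta)$, where $\beta(w)$ is the parity of the number of occurrences of the vertex $w$ in the path. For $n=0$ the first entry is absent, and we speak of the initial record. The function $\beta$ also determines the parity $\beta(j)$ of the number of restarts of each port $j$. There are finitely many records. When a path is extended by an edge, the new record depends only on the old record and the edge; we call it a {\bf successor} of the old record. The phase, mover and asker of a record are those of its last vertex.

Fix a length $m$ and distinct $m$-bit {\bf codewords} for the records and for the numbers $0$ and $1$, each codeword having an even number of ones. Then every incompletely written $m$-bit word has a completion that is not a codeword.

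\subsection{The formula}

Put
\[W^\pp(\vec x)=\bigwedge_{i=1}^m(\neg x_i\sqcup x_i),\qquad W^\oo(\vec x)=\bigwedge_{i=1}^m(\neg x_i\sqcap x_i).\]
A {\bf register} has its own new elementary atoms $f,s,\vec x,\vec y$, of which $f$ is its {\bf flag}. It is the formula
\[\begin{array}{ll}
\sst\Bigl(f\wedge W^\oo(\vec x)\wedge\bigl(\neg s\sqd(s\wedge W^\pp(\vec y))\bigr)\Bigr)&\mbox{if it belongs to $\oo$},\\[8pt]
\neg f\vee\scost\Bigl(W^\pp(\vec x)\wedge\bigl(\neg s\sqc(s\wedge W^\oo(\vec y))\bigr)\Bigr)&\mbox{if it belongs to $\pp$}.
\end{array}\]
The owner can restart the register and write a word by its choices on $\vec x$. If this word is complete and is a codeword, the object coded is the {\bf question} of the register. The opponent can {\bf sign} the register by a Switch, and then write on $\vec y$. A complete codeword there gives the {\bf answer}. A register is divergent if its recurrence node is.

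We use the following registers.
\begin{itemize}
\item Four {\bf main} registers: $M_0,M_2$ belong to $\oo$, and $M_1,M_3$ to $\pp$. Subscripts are read modulo $4$. So $M_i$ belongs to the asker of the vertices of phase $i$.
\item For each vertex $w$, two {\bf counters} $N_w^\pp$ and $N_w^\oo$, belonging to $\pp$ and $\oo$, respectively.
\item For each port $j$, a register $R_j$ belonging to $\oo$. Under its $\sst$ it has the additional conjunct $\neg d_j\vee L_j$, where $d_j$ is a new elementary atom.
\end{itemize}

A {\bf snapshot} says, for each register, what its question is (if any), whether it is signed, and what its answer is (if any). Every state has a snapshot. A truth assignment also {\bf describes} a snapshot: the question is read from $\vec x$, the register is signed iff $s$ is true, and in that case the answer is read from $\vec y$.

The {\bf duties} of a record $\rho=(u,v,\beta)$ of phase $i$ are the following conditions on a snapshot.
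\begin{description}
\item[(D1)] $M_i$ has question $\rho$.
\item[(D2)] For each vertex $w$, the asker's counter for $w$ has question $\beta(w)$.
\item[(D3)] If the asker is $\oo$, each $R_j$ has question $\beta(j)$, and $R_j$ is signed whenever $j$ is not new at $v$. If the asker is $\pp$, then $R_j$ is signed whenever $j$ is new at $u$.
\end{description}

A {\bf receipt} is a main register whose question is a record and whose answer is a successor of that record. If a snapshot has no receipts, its {\bf latest record} is the initial record. Otherwise, the latest record is the answer of the receipt whose answer is $1$, $2$ or $3$ phases ahead of the answer of every other receipt. There is at most one such receipt.

The {\bf verdict} on a snapshot is the asker of its latest record if the duties of that record are met, and the mover otherwise. If there is no latest record, let the verdict be $\oo$.

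Let $\Phi$ be a classical propositional formula that is true under an assignment iff at least one of the following holds.
\begin{description}
\item[(A)] All flags are true, and the verdict on the snapshot described is $\pp$.
\item[(B)] For some nonempty set $U$ of vertices, both counters of each $w\in U$ have false flags, all other counters have true flags, and $\pi_U$ is true with $d_j$ in place of $c_j$.
\end{description}
Our formula $F$ is the $\wedge$-conjunction of $\Phi$ and all the registers, preceded by existential quantifiers on all the new atoms. It has the form (iii).

We shall show that $\ctl\preceq\ctl_F^\pp$ and $\ctl_F^\oo\preceq\ctl$. By Lemma \ref{lequiv}, this gives $\ctl\equiv F$. The two statements have a common form. For a player $\xx$, the machine plays as $\xx$ in $\ctl_F^\xx$ and as $\neg\xx$ in $\ctl$, and it has to win at least one of the two. Fix $\xx$ and a constant interpretation.

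\subsection{The strategy}

The machine is the chair of $\ctl_F^\xx$, so it can respond to each step of the environment there before the next one is made. It begins by writing a non-codeword in each of its main registers, and the question $0$ in each of its other registers. Later it writes a question as soon as it restarts a register, and an answer as soon as it signs one. So whenever it passes, none of its active choice nodes lacks a selection.

The machine works in stages $n=0,1,2,\ldots$. At the start of stage $n$ it has processed a path $v_0,\ldots,v_n$ of the token of $\ctl$. Let $\rho_0,\ldots,\rho_n$ be the records of the initial segments of this path.

\medskip
\emph{If $\xx$ is the mover of $v_n$}, the machine passes until the duties of $\rho_n$ are met. It then waits, making no step in $\ctl_F^\xx$, until the environment has moved the token of $\ctl$ to some $v_{n+1}$. This ends the stage.

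\medskip
\emph{If $\xx$ is the asker of $v_n$}, the machine restarts $M_n$ and writes the question $\rho_n$. It also restarts and rewrites exactly those of its other registers whose questions differ from what the duties of $\rho_n$ require. Then it repeats the following until $M_n$ is a receipt.
\begin{enumerate}
\item If $n\geq1$, and $M_{n-1}$ has question $\rho_{n-1}$ and is unsigned, sign it and answer $\rho_n$.
\item If $\xx=\pp$, sign each unsigned $R_j$ with $j$ new at $v_{n-1}$, and answer $0$.
\item Pass.
\end{enumerate}
When $M_n$ is a receipt, its answer determines a vertex $v_{n+1}$. The machine moves the token of $\ctl$ there, and the stage ends.

\medskip
In addition, let $j$ be new at $v_t$. At the end of stage $t+2$, the machine links the current session of the port $L_j$ of $\ctl_F^\xx$ with the session of $j$ in $\ctl$ that became current at $v_t$. It keeps this link forever. At that moment $R_j$ has question $\beta(j)$. This parity changes from one such $t$ to the next, and a question cannot change without a restart. So no session is linked twice.

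\medskip
\noindent{\bf Claim 1.} \emph{Whenever the machine passes, the verdict on the current snapshot is $\xx$.}
\medskip

Consider a pass in stage $n$. We first show that every receipt is a register $M_i$ with question $\rho_i$ and answer $\rho_{i+1}$, where $n-4\leq i<n$.

Take a main register of the machine. It has no question until it is first used. Otherwise it was last restarted in some stage $i$ with $n-4<i\leq n$. If $i=n$, it is not yet a receipt. If $i<n$, it has been the receipt $(\rho_i,\rho_{i+1})$ since stage $i$ ended.

Take a main register of the environment. Only the machine can sign it. The machine does so only in some stage $i+1$, when the question is $\rho_i$, and it answers $\rho_{i+1}$. That session is gone by the end of stage $i+4$, for then the register has the question $\rho_{i+4}$, whose phase differs from that of $\rho_i$. So if the register is signed now, it is such a receipt with $i+1\leq n\leq i+4$.

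It follows that the latest record exists. It is $\rho_{i+1}$ for the greatest $i$ that gives a receipt, and $\rho_0$ if there is none.

Suppose that $\xx$ is the mover of $v_n$. If $n\geq1$, the machine's register $M_{n-1}$ is a receipt. So in any case the latest record is $\rho_n$. Its duties are not met, since the machine passes. The verdict is its mover, $\xx$.

Suppose that $\xx$ is the asker of $v_n$. Then the duties of $\rho_n$ are met. This is clear from the strategy, except for the signatures required when $\xx=\oo$. For these, let $j$ not be new at $v_n$, and let $t<n$ be greatest such that $j$ is new at $v_t$. Both $t$ and $n$ are even. At the end of stage $t+1$ the duties of $\rho_{t+1}$ were met, so $R_j$ was signed. The machine has not restarted it since.

Now, if $n=0$ or $M_{n-1}$ is a receipt, the latest record is $\rho_n$, and the verdict is its asker, $\xx$. Otherwise $M_{n-1}$ is unsigned, so by instruction 1 it does not have question $\rho_{n-1}$. The latest record is then $\rho_{n-1}$, because either $n=1$ or the machine's register $M_{n-2}$ is a receipt. Its duty (D1) fails, so the verdict is its mover, which is again $\xx$. Claim 1 is proven.

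\medskip
\noindent{\bf Claim 2.} \emph{Suppose that all stages end and that the token of $\ctl$ restarts the port $j$ only finitely often. Then $R_j$ is not divergent, and the last current sessions of $L_j$ in $\ctl_F^\xx$ and of $j$ in $\ctl$ are linked.}
\medskip

Let $t$ be greatest such that $j$ is new at $v_t$. It suffices to see that $R_j$ is not restarted after stage $t+2$. If $\xx=\oo$, this holds because $\beta(j)$ no longer changes. If $\xx=\pp$, the machine never signs $R_j$ after stage $t+1$, yet finds it signed at the end of every even stage after $t$. A restart would have erased the signature. Claim 2 is proven.

\subsection{Why the strategy wins}

If the environment withholds a token move for which the machine is waiting, it loses that controller. So assume that this does not happen. Then the machine passes infinitely often, and $\ctl_F^\xx$ is decided by the limit formula. The latter is true iff some assignment to the new atoms satisfies $\Phi$ and the limits of all the registers. These limits are as follows.
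\begin{itemize}
\item The limit of a divergent register of $\oo$ is always satisfied. That of a divergent register of $\pp$ is satisfied iff its flag is false.
\item Say that an assignment {\bf fits} a nondivergent register if, according to its final marks, $\pp$ has made all its active choices there, $\vec x$ and $\vec y$ agree with the choices made, $s$ tells whether it is signed, and, for $R_j$, $d_j$ implies the value of the port. The limit of a nondivergent register of $\oo$ is satisfied iff its flag is true and the assignment fits it. That of a nondivergent register of $\pp$ is satisfied iff its flag is false or the assignment fits it.
\end{itemize}

\emph{Case 1: some stage lasts forever.} Then no register of $\xx$ is divergent. We show that $\xx$ wins $\ctl_F^\xx$.

Let $\xx=\pp$. Take a pass of the machine made after all nondivergent registers have reached their final marks. Make all flags true and all $d_j$ false, and let the atoms $s,\vec x,\vec y$ follow the state at that pass. Complete any words that $\oo$ has left unfinished to non-codewords. This assignment fits every nondivergent register, and the divergent ones belong to $\oo$. It describes the snapshot at that pass, so it satisfies (A) by Claim 1. The limit formula is true.

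Let $\xx=\oo$, and suppose that some assignment satisfies $\Phi$ and all the limits. The counters of $\oo$ are not divergent, so their flags are true and (B) fails. Hence (A) holds. All flags are true, so no register of $\pp$ is divergent either, and the assignment fits all registers. Neither player has left an active choice unmade. So the assignment describes the final snapshot. By Claim 1 the verdict on this snapshot is $\oo$, contradicting (A). The limit formula is false.

\smallskip
\emph{Case 2: all stages end.} Let $U$ be the set of vertices that the token of $\ctl$ visits infinitely often. The duties of every $\rho_n$ are met at some time in stage $n$. So the questions of all main registers, and of both counters of each $w\in U$, change infinitely often. These registers are divergent. For $w\notin U$, the machine's own counter is not divergent.

For a port $j$ not restarted in $U$, let $a_j$ be its value in $\ctl$, and $b_j$ the value of $L_j$ in $\ctl_F^\xx$. By Claim 2 and Lemma \ref{llink}, $a_j$ implies $b_j$ if $\xx=\pp$, and $b_j$ implies $a_j$ if $\xx=\oo$.

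Let $\xx=\pp$, and suppose that the machine loses $\ctl$. Then $\pi_U$ is true at $\vec a$, and hence at $\vec b$. Make the flags of the main registers and of the counters of $U$ false, and all other flags true. Put $d_j=b_j$ for the ports not restarted in $U$, and make the other $d_j$ false. Choose the remaining atoms so as to fit the nondivergent registers. Every divergent register with a true flag belongs to $\oo$. So this assignment satisfies all the limits, and it satisfies (B). The machine wins $\ctl_F^\pp$.

Let $\xx=\oo$, and suppose that the machine loses $\ctl_F^\oo$. Then some assignment satisfies $\Phi$ and all the limits. The register $M_1$ is divergent and belongs to $\pp$, so its flag is false and (A) fails. Hence (B) holds for some set $U'$. If $w\in U$, then $N_w^\pp$ is divergent, its flag is false, and $w\in U'$. If $w\notin U$, then $N_w^\oo$ is not divergent, its flag is true, and $w\notin U'$. Thus $U'=U$, and $\pi_U$ is true at $\vec d$. By Claim 2 the assignment fits the relevant registers $R_j$, so $d_j$ implies $b_j$, which implies $a_j$. Hence $\pi_U$ is true at $\vec a$, and the machine, which plays as $\pp$ in $\ctl$, wins there.

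This completes the proof of Lemma \ref{lback}. \qed

\section{The complexity of $\sys$}\label{scomplex}

\begin{lemma}\label{lcomplex}
Validity is EXPTIME-complete. For recurrence-free formulas it is PSPACE-complete.
\end{lemma}
\begin{proof}
\emph{Upper bound.} By Section \ref{ssound}, $F$ is valid iff $\pp$ has a winning strategy in $\ctl^\pp_{\overline F}$. If $F$ has size $n$, this graph has $2^{O(n\log n)}$ vertices. The winner of an infinite play depends only on which of the following $O(n^2)$ properties hold infinitely often: $\pp$ has just passed; a given node has just been restarted; a given node has a given mark. From this information the limit formula can be constructed and evaluated in exponential time.

Treat these properties as colors, replacing each vertex by a path that lists its colors. By the latest appearance record construction, a Muller game with $N$ vertices and $d$ colors reduces to a parity game with $N\cdot2^{O(d\log d)}$ vertices and $O(d)$ priorities. A parity game with $N'$ vertices and $d'$ priorities can be solved in time $(N')^{O(d')}$ (see \cite{Tho}). The total time is exponential in a polynomial of $n$.

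\emph{Lower bound.} Every language in EXPTIME is accepted by an alternating Turing machine that works in polynomial space and always halts \cite{CKS}. For a given input, view the configurations of this machine as a finite acyclic game graph. We may assume that the players alternate, that $\pp$ begins, and that a player unable to move loses. Include in each configuration its phase, the number of moves made modulo $8$.

Repeat the construction of Section \ref{sback} with these configurations as records. Use only the four main registers, with (D1) as the only duty and (A) as the only clause of $\Phi$. Codewords have polynomial length, since it suffices to append a parity bit. Condition (A) is computed by a circuit constructible in polynomial time. So, with existentially quantified atoms for the gates, $\Phi$ has polynomial size. We obtain a closed formula $F$ in polynomial time.

Let $\xx$ be the winner of the configuration game. In $\ctl_F^\xx$, let it follow the strategy of Section \ref{sback}, taking the next configuration from its winning strategy whenever it is the mover. Claim 1 of that section holds as before. As the graph is finite and acyclic, some stage lasts forever, and $\xx$ wins by Case 1. By Lemma \ref{lequiv}, $F$ is computable if $\xx=\pp$, and $\neg F$ is computable if $\xx=\oo$. So $F$ is valid iff the input is accepted.

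\emph{Without recurrences}, sequences of actions have length $O(n)$, and stability is decidable in polynomial space. So a depth-first search for a proof takes polynomial space. For hardness, a quantified Boolean sentence is valid iff it is true.
\end{proof}

\section{Bounded regular operations}\label{sbounded}

It remains to bring condition (iv) into Theorem \ref{texp}.

\begin{lemma}\label{ltable}
A controller without ports is a rational table. Every rational table is equivalent to a controller without ports.
\end{lemma}
\begin{proof}
The first statement is immediate. For the second, let the players take turns. At its turn a player either passes or names a move that is legal for it in the position named so far. Erasing the passes is a homomorphism. So, for each value of the table, the infinite plays that name a $\pp$-won run form an $\omega$-regular language.

By McNaughton's theorem \cite{McN}, these finitely many languages are recognized by deterministic Muller automata. Take the product of these automata and of an automaton for the legal positions, and record also the turn and the last letter. This gives a controller without ports. It is equivalent to the table. In either direction, the machine links the run of the table with the named run, and passes when it has nothing to copy.
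\end{proof}

\begin{lemma}\label{lnec}
Every finite-state operation is bounded and regular.
\end{lemma}
\begin{proof}
Both properties are invariant under equivalence, so consider a controller $\ctl$. By Lemma \ref{lback}, $\ctl(\vec E)$ is equivalent to a formula without free general atoms whenever $\vec E$ is as in Definition \ref{dbounded}. Regularity follows by Lemmas \ref{lequiv} and \ref{ltable}.

For boundedness, let $k$ be the number of ports. Give each port its own conjunct of $D_k(\vec P,\vec Q)$: a copy of $\sst(P_i\to Q_i)$ if its label is $P_i$, and a copy of $\sst(Q_i\to P_i)$ if its label is $\neg P_i$. The machine copies token moves between $\ctl(\vec P)$ and $\ctl(\vec Q)$. Whenever a port is restarted, it makes a leading switch in the conjunct of that port. Between restarts, it links the $P_i$-part of the current component of that conjunct with the current session in $\ctl(\vec P)$, and the $Q_i$-part with the current session in $\ctl(\vec Q)$.

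If the tokens stop, the environment has failed to move in one of the controllers, and loses. Otherwise, suppose that the environment wins the whole antecedent. Apply Lemma \ref{llink} to the two last links of a port that is restarted finitely often. It shows that if the value of the port is true in $\ctl(\vec P)$, then it is true in $\ctl(\vec Q)$. As the payoff is monotone, the machine wins $\ctl(\vec Q)$.
\end{proof}

The converse rests on the following lemma. It says that boundedly many sequential converters cannot tell an arbitrary game from a finite one.

\begin{lemma}\label{lfinite}
Let $m=4k+1$. For each $P_i$ take new elementary atoms $p^i_{ab}$, where $1\leq a,b\leq m$, and put
\[E_i=(p^i_{11}\sqcup\ldots\sqcup p^i_{1m})\sqcap\ldots\sqcap(p^i_{m1}\sqcup\ldots\sqcup p^i_{mm}).\]
Then $\exists\vec p\,D_k(\vec P,\vec E)$ is uniformly valid, however its conjuncts are ordered and grouped.
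\end{lemma}
\begin{proof}
By Lemma \ref{lmain}, it suffices to give an effective winning strategy for $\pp$, as the chair, in the controller of the closure of this formula. Different $i$ are handled independently, so we drop $i$.

By a session of a conjunct we mean a period between its restarts. In a session of the {\bf first type}, $P\to E$, player $\oo$ selects a number $a$ and then $\pp$ selects $b$. In a session of the {\bf second type}, $E\to P$, player $\pp$ selects $a$ and then $\oo$ selects $b$. A current session {\bf displays} the numbers selected in it. At most $4k$ numbers are displayed at any time.

Player $\pp$ makes each of its selections as soon as possible, always taking a number not currently displayed. Two sessions of different types {\bf meet} if at some time they display the same pair $(a,b)$. When they first meet, $\pp$ applies Match to their leaves $\neg P$ and $P$. When it has nothing to do, $\pp$ passes.

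The Match is always possible, because a session meets at most one other. Suppose that a session $\iota$ of the first type, with pair $(a,b)$, meets both $\kappa$ and $\kappa'$, and that $\kappa$ selected $a$ before $\kappa'$ did. From that selection until the end of $\iota$, the number $a$ is displayed without interruption: by $\kappa$ until it meets $\iota$, and by $\iota$ afterwards. So $\kappa'$ could not have selected $a$ in time to meet $\iota$. For a session of the second type, argue in the same way with $b$.

Whenever $\pp$ passes, the state is stable. Indeed, let the atoms replacing $P$ have any values. Current sessions of the first type display different pairs. If such a session displays $(a,b)$, give $p_{ab}$ the value of the atom replacing $P$ in that session. Make all other $p_{ab}$ false. Every conjunct of the first type is now true. Consider a conjunct of the second type. If $\oo$ has not selected $b$, it is true. If it displays $(a,b)$, then either $p_{ab}$ is false or $p_{ab}$ has the value of the atom that replaces its own leaf $P$. So it is true in this case too.

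All recurrence nodes are $\sst$-nodes. So the limit formula results from the elementarization of a stable state by replacing some parts with $\pp$, and it is true.
\end{proof}

\begin{lemma}\label{lsuf}
Every bounded regular operation is equivalent to a formula.
\end{lemma}
\begin{proof}
Let $K=K(\vec P)$ be regular, and bounded with constant $k$. Take $\vec E$ from Lemma \ref{lfinite} for the number $2k$, with atoms $\vec p$ on which $K$ does not depend. Write $D$ for $D_k(\vec P,\vec E)$. By regularity and Lemmas \ref{ltable} and \ref{lback}, $K(\vec E)$ is equivalent to a formula $G$. Up to the order of conjuncts, $D_k$ is symmetric in its two arguments. So boundedness gives
\begin{equation}\label{econv}
D\wedge K\preceq G\qquad\mbox{and}\qquad D\wedge G\preceq K.
\end{equation}
We claim that $K\equiv\exists\vec p\,(D\wedge G)$. Neither $K$ nor the legal runs of $D$ and $G$ depend on $\vec p$. So a machine for the second half of (\ref{econv}) also witnesses $\exists\vec p\,(D\wedge G)\preceq K$.

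For the other direction, we show that
\[\exists\vec p\,(D\wedge D)\wedge K\ \preceq\ \exists\vec p\,(D\wedge G).\]
Run a machine for the first half of (\ref{econv}) on one copy of $D$ in the antecedent, on $K$ and on $G$. Copy moves between the other copy of $D$ and the $D$ of the consequent. If the environment wins the antecedent for some values of $\vec p$, then the machine wins the consequent for the same values. Finally, $\exists\vec p\,(D\wedge D)$ is uniformly valid by Lemma \ref{lfinite}, so (B4) removes it from the antecedent.
\end{proof}

\begin{remark}
For operations that use each argument once, the criterion takes a form close to classical functional completeness. Call $K$ {\bf linear} if $\bigwedge_i(P_i\to Q_i)\wedge K(\vec P)\preceq K(\vec Q)$. Suppose that its ``truth table'' $K(\vec p\,)$, for new elementary atoms $\vec p$, is equivalent to a rational table, and hence to a formula $G$. The formula $\exists\vec p\,\bigl(\bigwedge_i(P_i\to p_i)\wedge\bigwedge_i(p_i\to P_i)\bigr)$ is provable by applications of Match and one Wait. Using it in place of Lemma \ref{lfinite}, the last proof gives
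\[K(\vec P)\ \equiv\ \exists\vec p\,\Bigl(G\wedge\bigwedge_i(p_i\to P_i)\Bigr).\]
Thus every linear connective with a rational truth table is definable, and is determined up to equivalence by its values at $\pp$ and $\oo$.
\end{remark}

\section{Appendix: Proof of Theorem \ref{tstatic}}

\begin{lemma}\label{lcrit}
Let $A$ be a constant game with the same legal runs as some static game. Suppose that every legal $\pp$-delay of a legal $\pp$-won run of $A$ is $\pp$-won. Then $A$ is static.
\end{lemma}
\begin{proof}
By the first part of (B2), the hypothesis also holds with $\oo$ in place of $\pp$. The second part of (B2) applies to $A$, since it concerns only legality.

Let $\Gamma$ be $\xx$-won, and let $\Delta$ be a $\xx$-delay of $\Gamma$. If $\Delta$ is $\neg\xx$-illegal, it is $\xx$-won. Otherwise $\Gamma$ is not $\neg\xx$-illegal, by (B2). It is not $\xx$-illegal either, being $\xx$-won. So $\Gamma$ is legal, and by (B2) so is $\Delta$. Now the hypothesis applies.
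\end{proof}

For formulas, we use induction. By (B1), only the quantifiers need attention. The games $(\forall XF)^*$ and $(\exists XF)^*$ have the same legal runs as the static games $F^\dagger$. Their sets of legal $\pp$-won runs are the intersection and the union of those of the $F^\dagger$. So Lemma \ref{lcrit} applies.

For a controller, the legal runs of $\ctl^*$ are those of a game that is static by (B1). Let $\Gamma$ and $\Delta$ be legal, with $\Delta$ a $\pp$-delay of $\Gamma$. Each player makes the same sequence of token moves in both runs, and the current vertex determines who moves next. So the token follows the same path in both. Each session in $\Delta$ is a $\pp$-delay of the same session in $\Gamma$. Hence a port whose value is true in $\Gamma$ has a true value in $\Delta$. Since payoffs are monotone, Lemma \ref{lcrit} applies again. \qed

\begin{thebibliography}{99}

\bibitem{Abr} S. Abramsky. Semantics of interaction: an introduction to game semantics. In: {\em Semantics and Logics of Computation}, Cambridge University Press, 1997. arXiv:1312.0121.

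\bibitem{AJ} S. Abramsky and R. Jagadeesan. A game semantics for generic polymorphism. {\em Annals of Pure and Applied Logic} 133 (2005), 3--37.

\bibitem{Bla92} A. Blass. A game semantics for linear logic. {\em Annals of Pure and Applied Logic} 56 (1992), 183--220.

\bibitem{Buc} J.~R. B\"uchi. On a decision method in restricted second order arithmetic. In: {\em Logic, Methodology and Philosophy of Science}, Stanford University Press, 1962, 1--11.

\bibitem{BL} J.~R. B\"uchi and L.~H. Landweber. Solving sequential conditions by finite-state strategies. {\em Transactions of the American Mathematical Society} 138 (1969), 295--311.

\bibitem{CKS} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation. {\em Journal of the ACM} 28 (1981), 114--133.

\bibitem{Hug} D. Hughes. Games and definability for System F. In: {\em Proceedings of LICS 1997}.

\bibitem{IL} A. Israeli and M. Li. Bounded time-stamps. {\em Distributed Computing} 6 (1993), 205--209.

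\bibitem{Jap03} G. Japaridze. Introduction to computability logic. {\em Annals of Pure and Applied Logic} 123 (2003), 1--99.

\bibitem{Japtocl} G. Japaridze. Propositional computability logic I, II. {\em ACM Transactions on Computational Logic} 7 (2006), 302--330 and 331--362.

\bibitem{Cirq} G. Japaridze. Introduction to cirquent calculus and abstract resource semantics. {\em Journal of Logic and Computation} 16 (2006), 489--532.

\bibitem{Japseq} G. Japaridze. Sequential operators in computability logic. {\em Information and Computation} 206 (2008), 1443--1475. arXiv:0712.1345.

\bibitem{Japfin} G. Japaridze. In the beginning was game semantics. In: {\em Games: Unifying Logic, Language, and Philosophy}, Springer, 2009, 249--350.

\bibitem{Japtog} G. Japaridze. Toggling operators in computability logic. {\em Theoretical Computer Science} 412 (2011), 971--1004.

\bibitem{Japcirq} G. Japaridze. From formulas to cirquents in computability logic. {\em Logical Methods in Computer Science} 7(2:1) (2011), 1--55.

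\bibitem{Japtam} G. Japaridze. The taming of recurrences in computability logic through cirquent calculus, Parts I and II. {\em Archive for Mathematical Logic} 52 (2013), 173--212 and 213--259.

\bibitem{Japsub} G. Japaridze. Thoughts on sub-Turing interactive computability. arXiv:2411.01393, 2024.

\bibitem{Kop} A.~P. Kopylov. The undecidability of second order linear affine logic. Report ML-1995-10, Institute for Logic, Language and Computation, Amsterdam, 1995.

\bibitem{LSS} P. Lincoln, A. Scedrov and N. Shankar. Decision problems for second-order linear logic. In: {\em Proceedings of LICS 1995}, 476--485.

\bibitem{McN} R. McNaughton. Testing and generating infinite sequences by a finite automaton. {\em Information and Control} 9 (1966), 521--530.

\bibitem{MV} I. Mezhirov and N. Vereshchagin. On abstract resource semantics and computability logic. {\em Journal of Computer and System Sciences} 76 (2010), 356--372.

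\bibitem{MO} A.~S. Murawski and C.-H.~L. Ong. Evolving games and essential nets for affine polymorphism. In: {\em Proceedings of TLCA 2001}, Lecture Notes in Computer Science 2044.

\bibitem{PD} J. Poon and T. Dryja. The Bitcoin Lightning Network: scalable off-chain instant payments. Manuscript, 2016.

\bibitem{Tho} E. Gr\"adel, W. Thomas and T. Wilke (editors). {\em Automata, Logics, and Infinite Games}. Lecture Notes in Computer Science 2500, Springer, 2002.

\end{thebibliography}

\end{document}
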